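\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\row}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Murphy's law for transversal matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A transversal matroid is the matroid of a generic matrix with prescribed zero entries. We prove that every singularity type over $\Z$ appears on the realization space of a paving transversal matroid in which each element lies on exactly three cyclic hyperplanes. The number three is optimal. We also construct one transversal matroid whose expansions exhibit all singularity types. Thus Mn\"ev universality holds for matroids with a fixed lattice of cyclic flats. Finally, we show that six is the least number of cyclic hyperplanes of a paving matroid with a singular realization space.
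\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Mn\"ev's theorem \cite{Mnev}, in its scheme-theoretic form \cite{Lafforgue,LeeVakil}, realization spaces of matroids satisfy \emph{Murphy's law} \cite{Vakil}: every singularity type of finite type over $\Z$ occurs on one of them. The proof writes a system of equations into the matroid, using a few collinearities for each arithmetic operation. Complicated singularities are therefore produced from complicated matroids.

This suggests that a matroid which is simple in some combinatorial sense should have a mild realization space. Corey and Luber \cite{CL} confirm this for small ground sets: over $\C$, the first singular realization space of rank $3$ has $12$ elements. They also show that adding an element lying on at most two cyclic hyperplanes creates no singularities \cite[Proposition~3.6]{CL}, and they ask for conditions that are necessary or sufficient for a realization space to be singular \cite[\S8]{CL}. In this paper we test three notions of simplicity that make sense in every rank: being defined by generic data, having few hyperplanes through each element, and having few cyclic flats. None of them restricts the singularities at all.

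The basic examples of matroids defined by generic data are the \emph{transversal matroids}, which are the matroids of generic matrices with a prescribed pattern of zeros. They are realizable over every infinite field. Marcott \cite{Marcott} proves that the realizations given by such matrices have the expected codimension in the sense of Ford \cite{Ford}, and that they are dense when the matroid is also a positroid. In that case the realization space is smooth and irreducible \cite{KLS}. Our first theorem shows that the general case is as bad as possible.

\begin{theorem}\label{thm:transversal}
Let $X$ be an affine scheme of finite type over $\Z$. There is a connected, paving, transversal matroid $\sQ$, with each element on exactly three cyclic hyperplanes, such that every singularity type of $X$ appears on the realization space $\cR(\sQ)$.
\end{theorem}

\noindent For instance, the complex realization space of a transversal matroid can be nonreduced, and for each prime $p$ there is a realization of a transversal matroid in characteristic $p$ that does not lift to characteristic $0$. The dimension can exceed the expected one by any amount; see Example~\ref{ex:prism}. By duality, Murphy's law also holds for strict gammoids.

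A matroid is determined by its cyclic flats and their ranks. The \emph{$c$-th expansion} $\sQ^{(c)}$ of $\sQ$ is obtained by replacing each element with $c$ elements and multiplying the rank of each cyclic flat by $c$ \cite{BoninLong}. All expansions of $\sQ$ have the same lattice of cyclic flats. Our second theorem says that the equations of $X$ need not be written into the matroid at all.

\begin{theorem}\label{thm:single}
There is a connected, paving, transversal matroid $\sQ$ with the following property. For every affine scheme $X$ of finite type over $\Z$ and all sufficiently large $c$, every singularity type of $X$ appears on $\cR(\sQ^{(c)})$. In particular, Murphy's law holds for transversal matroids with a fixed lattice of cyclic flats.
\end{theorem}

We also determine how many hyperplanes are needed to produce the first singularity.

\begin{theorem}\label{thm:six}
Let $\sQ$ be a paving matroid of rank at least $2$. If $\sQ$ has at most five cyclic hyperplanes, or if each element lies on at most two, then its matroid stratum is smooth over $\Z$ (possibly empty). There is a paving transversal matroid with exactly six nonbases, each a cyclic hyperplane, whose realization space is singular over every field.
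\end{theorem}

\noindent The case of two hyperplanes through each element is essentially \cite[Proposition~3.6]{CL}; see also \cite{LM}. It shows that three is optimal in Theorem~\ref{thm:transversal}.

The starting point of the proofs is \cite[Example~3.9]{CL}, in which three planes through a point can move into a pencil without changing the matroid. We construct matroids in which an entire configuration of such pencils is invisible in this way. The main step, Theorem~\ref{thm:hidden}, is to make this degenerate behavior persist on an \emph{open subscheme} of the realization space. The singularities of the invisible configuration then become singularities of $\cR(\sQ)$. In \S\ref{sec:rings} we encode the representations of a finitely presented ring by such a configuration. That step is a version of the multilinear von Staudt and Dowling constructions of \cite{KPY,KY}, which we prove in the scheme-theoretic form that we need. Theorem~\ref{thm:single} follows by applying it to one suitable ring.

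Among earlier refinements of Mn\"ev's theorem, the closest in spirit to Theorem~\ref{thm:single} is the universality of permutation array schemes for four flags \cite{BV}. There the number of flags is fixed, but the number of rank conditions grows. Universality for point--line incidence systems of bounded degree is studied in \cite{Sparse}. We do not resolve the other main question of \cite{CL}, on sch\"onness of the remaining small Grassmannians.

\subsection*{Notation and conventions}
Schemes are of finite type over $\Z$ unless a base field is specified, and $\F$ denotes an algebraically closed field. We write $[m]=\{1,\dots,m\}$. Vectors with entries in a commutative ring are \emph{independent} if they are linearly independent over every residue field. They then form a basis of a direct summand. Matrices with the same number of columns are \emph{independent} if all of their rows together are independent. We write $\row{h_1,h_2,\dots}$ for the span of the rows of $h_1,h_2,\dots$.

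\section{Background}\label{sec:background}

In this section we fix terminology and describe matroid strata by bilinear equations.

\subsection{Singularity types}
A \emph{singularity type} is a class of pointed schemes under the equivalence relation generated by smooth morphisms \cite{Vakil}. We write $X\preceq Y$ if there are smooth morphisms $W\to X$ and $W\to Y$, the first of which is surjective. In this case every singularity type of $X$ appears on $Y$, and the same is true after base change to any field. Taking fiber products shows that $\preceq$ is transitive.

\subsection{Transversal and paving matroids}
We refer to \cite{Oxley} for matroid theory. A flat is \emph{cyclic} if it is a union of circuits. A matroid of rank $d\geq 2$ is \emph{paving} if every set of $d-1$ elements is independent. Its cyclic hyperplanes are then the hyperplanes with at least $d$ elements, and its nonbases are the $d$-element subsets of these hyperplanes.

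Given a list of subsets of a finite set $E$, the partial transversals of the list are the independent sets of a \emph{transversal matroid}. By Hall's theorem, $\lambda\subset E$ is independent if and only if each $\mu\subset\lambda$ meets at least $|\mu|$ members of the list. We also use the linear version of Hall's theorem, due to Rado \cite{Rado}: given subspaces $(U_e)_{e\in\lambda}$ of a vector space, there are linearly independent vectors $v_e\in U_e$ if and only if
\begin{equation}\label{eq:rado}
\dim \sum_{e\in\mu}U_e\geq|\mu| \qquad\text{for all } \mu\subset\lambda.
\end{equation}

\subsection{Matroid strata and their incidence schemes}
Let $\sQ$ be a matroid of rank $d$ on $E$. Let $M(\sQ)$ be the scheme of matrices $v$, with columns $v_e\in\mathbb{A}^d$ for $e\in E$, whose maximal minors vanish at the nonbases of $\sQ$ and are invertible at its bases. The \emph{matroid stratum} is $\Gr(\sQ)=M(\sQ)/\GL_d$. For connected $\sQ$, the \emph{realization space} $\cR(\sQ)$ is the further quotient by rescaling the columns. Both quotient maps are smooth and surjective; see \cite[\S2]{CL} and \cite{Lafforgue}. So these three schemes have the same singularity types, and $M(\sQ)\preceq\cR(\sQ)$.

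We say that $\sQ$ is \emph{cut out in corank $c$} by subsets $(F_p)_{p\in P}$ of $E$ if each $F_p$ has rank $d-c$ and the bases of $\sQ$ are the $d$-element sets $\lambda$ such that
\[
|\lambda\cap F_p|\leq d-c\qquad\text{for all }p\in P.
\]
For example, a paving matroid is cut out in corank $1$ by its cyclic hyperplanes. Given such data, let $Y$ be the scheme of pairs $(h,v)$, where $h=(h_p)_{p\in P}$ is a tuple of $c\times d$ matrices of rank $c$, the tuple $v=(v_e)_{e\in E}$ consists of column vectors, and
\begin{equation}\label{eq:incidence}
h_p\,v_e=0\qquad\text{for all }p\in P,\ e\in F_p.
\end{equation}
Let $Z(\sQ)\subset Y$ be the open subscheme on which the minors of $v$ indexed by the bases of $\sQ$ are invertible.

\begin{lemma}\label{lem:incidence}
Forgetting $h$ makes $Z(\sQ)$ a $\GL_c^P$-torsor over $M(\sQ)$.
\end{lemma}

\begin{proof}
We work with points over a commutative ring. Suppose $(h,v)\in Z(\sQ)$. A nonbasis has more than $d-c$ elements in some $F_p$. The corresponding columns lie in $\ker h_p$, a direct summand of rank $d-c$, so the minor vanishes. Thus $v\in M(\sQ)$.

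Conversely, let $v\in M(\sQ)$ and $p\in P$. Choose a basis $\lambda$ with $|\lambda\cap F_p|=d-c$. For $e\in F_p\setminus\lambda$ and $f\in\lambda\setminus F_p$, the set $(\lambda\setminus\{f\})\cup\{e\}$ is a nonbasis. By Cramer's rule, $v_e$ is a linear combination of the columns indexed by $\lambda\cap F_p$. So the columns indexed by $F_p$ span a direct summand of rank $d-c$, and a choice of $h_p$ is the same as a choice of basis for its annihilator.
\end{proof}

\section{Transversal matroids from triple systems}\label{sec:triples}

A \emph{triple system} is a nonempty collection of $3$-element subsets of a finite set of \emph{points}, such that every point lies in some triple. In this section we attach to a triple system both a matroid and a scheme of configurations, and we compare the two.

\subsection{The matroids}
A triple system $T$ on $P$ is \emph{admissible} if each point lies in at least two triples and two triples share at most one point. This forces $|P|\geq6$. Given an admissible $T$ and integers $c\geq1$ and $d\geq c|P|$, set
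\[
E=T\times[d-3c],\qquad F_p=\{(t,j)\in E : p\in t\}.
\]
We call $\{t\}\times[d-3c]$ the \emph{block} of $t$. Define $\sQ(T,c,d)$ to be the transversal matroid of the list that consists of $c$ copies of $E\setminus F_p$ for each $p\in P$, together with $d-c|P|$ copies of $E$.

\begin{proposition}\label{prop:matroid}
The matroid $\sQ(T,c,d)$ is connected of rank $d$, and it is cut out in corank $c$ by the sets $F_p$. Its cyclic flats are $\emptyset$, $E$, and the sets $F_p$. It is paving if $c=1$, and
\[
\sQ(T,1,d)^{(c)}\cong\sQ(T,c,cd).
\]
\end{proposition}

\noindent These are elementary split matroids in the sense of \cite{Split}. For $c=1$, each element lies on exactly three cyclic hyperplanes.

\begin{proof}
A nonempty set $\mu\subset E$ meets $d-ck$ members of the list, where $k$ is the number of points $p$ with $\mu\subset F_p$. We have $k=3$ if $\mu$ lies in one block, and $k\leq1$ otherwise. Since blocks have $d-3c$ elements, Hall's theorem shows that $\lambda$ is independent if and only if $|\lambda|\leq d$ and $|\lambda\cap F_p|\leq d-c$ for all $p$.

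Let $p\neq q$ be points. Choose distinct triples $t,t'$ containing $p$, and a triple $t''$ containing $q$ but not $p$. Take the block of $t$, together with $2c$ elements of the block of $t'$ and $c$ elements of the block of $t''$. This is an independent set of size $d$, it lies in $F_p\cup F_q$, and it has $d-c$ elements in $F_p$. So the matroid has rank $d$, each $F_p$ has rank $d-c$, and $F_p\cup F_q$ is spanning.

The nonspanning circuits are the $(d-c+1)$-element subsets of the sets $F_p$. Because $|F_p|\geq 2(d-3c)>d-c$ and $|F_p\cap F_q|<d-c$, each $F_p$ is a cyclic flat. It follows that the only other cyclic flats are $\emptyset$ and $E$. There are no loops or coloops, so a direct sum decomposition would give two complementary sets $F_p,F_q$ with $2(d-c)=d$, which is impossible. The last two assertions follow from the descriptions of the circuits and the cyclic flats.
\end{proof}

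\subsection{Invisible configurations}\label{sec:hidden}
Let $S$ be any triple system, with point set $P_0$. Define $C(S,c,d)$ to be the scheme of tuples $(h_p)_{p\in P_0}$ of $c\times d$ matrices such that
\begin{itemize}
\item $h_p$ and $h_q$ are independent whenever $p\neq q$, and
\item $\row{h_r}\subset\row{h_p,h_q}$ for each triple $\{p,q,r\}\in S$.
\end{itemize}
In the second condition we have $h_r=\alpha h_p+\beta h_q$ for unique $c\times c$ matrices $\alpha$ and $\beta$. These are invertible by the first condition, so the second condition is symmetric in $p,q,r$. For $c=1$, this scheme parameterizes homogeneous coordinates for distinct points of $\mathbb{P}^{d-1}$ with the collinearities prescribed by $S$, and possibly others.

We define a new triple system $S^\sharp$. For each $s=\{p_1,p_2,p_3\}\in S$, add three new points $a_1,a_2,a_3$ and the triples
\begin{equation}\label{eq:triangle}
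t_1=\{p_1,a_2,a_3\},\qquad t_2=\{p_2,a_1,a_3\},\qquad t_3=\{p_3,a_1,a_2\}.
\end{equation}
We call this a \emph{triangle over $s$}. As in the theorem of Menelaus, $s$ is a line crossing its three sides. Add a second triangle over $s$, with three more new points, and then discard $s$. The resulting system $S^\sharp$ is admissible, and its point set $P$ has $|P_0|+6|S|$ elements.

\begin{theorem}\label{thm:hidden}
For any triple system $S$, any $c\geq1$, and any $d\geq c(|P|+1)$, we have
\[
C(S,c,d)\preceq\cR(\sQ(S^\sharp,c,d)).
\]
\end{theorem}

For the rest of this section, fix $S,c,d$ as in the theorem and write $\sQ=\sQ(S^\sharp,c,d)$ and $C=C(S,c,d)$. Note that $d\geq10c$.

Here is the idea of the proof. In any realization of $\sQ$, the vectors in the block of a triple $t$ are independent. So their annihilator $N_t$ has rank $3c$, and it contains $\row{h_p}$ for $p\in t$. When the $h_p$ are generic, the three subspaces $\row{h_p}$ span $N_t$. When they span only $2c$ dimensions, $N_t$ has $c$ additional dimensions that can be chosen freely. Thus a sum of the spaces $N_t$ can become \emph{larger} when the $h_p$ degenerate, and this is an open condition.

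Accordingly, let $\Omega\subset Z(\sQ)$ be the open subscheme consisting of the points at which
\begin{enumerate}
\item[(i)] $h_p$ and $h_q$ are independent for all distinct $p,q\in P$, and
\item[(ii)] for each $s\in S$, the six spaces $N_t$ from the two triangles over $s$ span a space of dimension at least $10c$.
\end{enumerate}
Let $C^\sharp\subset C(S\cup S^\sharp,c,d)$ be the open subscheme on which $h_{p_1},h_{p_2},h_{a_3}$ are independent for every triangle \eqref{eq:triangle}. Let $W\subset Y$ be the locally closed subscheme of pairs $(h,v)$ with $h\in C^\sharp$. The theorem follows from three lemmas.

\begin{lemma}\label{lem:smooth}
The forgetful morphism $W\to C$ is smooth.
\end{lemma}

\begin{proof}
Over $C^\sharp$, the module $L_t=\row{h_p : p\in t}$ is a direct summand of rank $2c$ for each $t\in S^\sharp$. Equation \eqref{eq:incidence} says that the vectors in the block of $t$ are annihilated by $L_t$. So $W\to C^\sharp$ is a vector bundle.

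Consider a point of $C^\sharp$ over a commutative ring and a triangle over $s$. Write $h_{p_3}=\alpha h_{p_1}+\beta h_{p_2}$. We claim that there are unique $\gamma_1,\gamma_2,\gamma_3\in\GL_c$ and a unique $c\times d$ matrix $z$ such that
\begin{equation}\label{eq:parameters}
h_{a_1}=\gamma_1(z-\beta h_{p_2}),\qquad h_{a_2}=\gamma_2(z+\alpha h_{p_1}),\qquad h_{a_3}=\gamma_3z.
\end{equation}
Indeed, the triple $t_1$ determines $\gamma_2$, $\gamma_3$, and $z$. The triple $t_2$ gives $h_{a_1}=\gamma_1(z-\beta'h_{p_2})$ for unique $\gamma_1$ and $\beta'$. Since $h_{p_1},h_{p_2},z$ are independent, the triple $t_3$ forces $\beta'=\beta$.

Conversely, matrices of the form \eqref{eq:parameters} satisfy the conditions imposed by $t_1,t_2,t_3$. The remaining conditions defining $C^\sharp$ are open. Therefore $C^\sharp$ is an open subscheme of $C\times(\Mat_{c\times d}\times\GL_c^3)^{2|S|}$.
\end{proof}

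\begin{lemma}\label{lem:open}
The scheme $\Omega$ is an open subscheme of $W$.
\end{lemma}

\begin{proof}
Since $\Omega$ is open in $Y$, it suffices to show that every point $(h,v)$ of $\Omega$ over a local ring has $h\in C^\sharp$.

Fix $s\in S$ and a triangle over it. By (i), we may choose $c\times d$ matrices $\nu_1,\nu_2,\nu_3$ such that the rows of
\[
(h_{p_1},h_{a_3},\nu_1),\qquad(h_{p_2},h_{a_3},\nu_2),\qquad(h_{a_1},h_{a_2},\nu_3)
\]
are bases of $N_{t_1}$, $N_{t_2}$, and $N_{t_3}$, respectively. So there are $c\times c$ matrices $x_i,y_i,u_i,\tau_i$ with
\begin{equation}\label{eq:three}
\begin{aligned}
h_{a_2}&=x_1h_{p_1}+y_1h_{a_3}+\tau_1\nu_1,\\
h_{a_1}&=x_2h_{p_2}+y_2h_{a_3}+\tau_2\nu_2,\\
h_{p_3}&=u_1h_{a_2}+u_2h_{a_1}+\tau_3\nu_3.
\end{aligned}
\end{equation}
Substitution gives
\begin{equation}\label{eq:substituted}
h_{p_3}=u_1x_1h_{p_1}+u_2x_2h_{p_2}+(u_1y_1+u_2y_2)h_{a_3}+u_1\tau_1\nu_1+u_2\tau_2\nu_2+\tau_3\nu_3.
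\end{equation}
Do the same for the second triangle over $s$, using primed letters. By \eqref{eq:three}, all six modules $N_t$ lie in the span of the $10c$ rows of
\[
h_{p_1},\ h_{p_2},\qquad h_{a_3},\ \nu_1,\ \nu_2,\ \nu_3,\qquad h_{a_3'},\ \nu_1',\ \nu_2',\ \nu_3'.
\]
By (ii), these rows are independent. The primed version of \eqref{eq:substituted} expresses $h_{p_3}$ without using $h_{a_3},\nu_1,\nu_2,\nu_3$. Comparing the two expressions yields
\[
u_1y_1+u_2y_2=u_1\tau_1=u_2\tau_2=\tau_3=0.
\]
Now $h_{p_3}=u_1h_{a_2}+u_2h_{a_1}$, so $u_1$ and $u_2$ are invertible by (i). Hence $\tau_1=\tau_2=0$. By \eqref{eq:three} and \eqref{eq:substituted}, the conditions imposed by $t_1,t_2,t_3$ and by $s$ all hold. Moreover, $h_{p_1},h_{p_2},h_{a_3}$ are independent. Since the triangle was arbitrary, $h\in C^\sharp$.
\end{proof}

\begin{lemma}\label{lem:surjective}
The morphism $\Omega\to C$ is surjective.
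\end{lemma}

\begin{proof}
Let $(h_p)_{p\in P_0}$ be an $\F$-point of $C$, and let $U$ be the span of all rows of these matrices. For each triangle choose a $c\times d$ matrix $z$, in such a way that all of these matrices together are independent modulo $U$. This is possible because $d\geq c(|P_0|+2|S|)$. Define the remaining $h_p$ by \eqref{eq:parameters} with $\gamma_1=\gamma_2=\gamma_3=1$. The matrices $h_p$, for $p\in P$, are pairwise independent, and they form a point $h$ of $C^\sharp$.

\medskip
\noindent\textbf{Claim:} For distinct $t,t'\in S^\sharp$, we have $L_t\cap L_{t'}=\row{h_p}$ if $t\cap t'=\{p\}$, and $L_t\cap L_{t'}=0$ if $t\cap t'=\emptyset$.
\medskip

For a triangle \eqref{eq:triangle}, we have $L_{t_i}\subset U\oplus\row{z}$ and $L_{t_i}\cap U=\row{h_{p_i}}$. If $t$ and $t'$ come from different triangles, then $L_t\cap L_{t'}\subset U$, and the claim follows from pairwise independence of the original $h_p$. Within one triangle, $L_{t_i}+L_{t_j}=\row{h_{p_i},h_{p_j},z}$ has dimension $3c$. So the intersection has dimension $c$, and it equals $\row{h_{a_k}}$, where $\{i,j,k\}=[3]$. This proves the claim.

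The fiber of $W$ over $h$ is the vector space $\prod_{e\in E}U_e$, where $U_e=L_t^\perp$ for $e$ in the block of $t$. It is irreducible, so it suffices to satisfy each of the open conditions defining $\Omega$ separately. Condition (i) holds already.

Let $\lambda$ be a basis of $\sQ$, and let $\mu\subset\lambda$ be nonempty. The annihilator of $\sum_{e\in\mu}U_e$ is the intersection of the spaces $L_t$ over all blocks meeting $\mu$. By the claim,
\[
\dim\sum_{e\in\mu}U_e=
\begin{cases}
d-2c&\text{if $\mu$ lies in one block,}\\
d-c&\text{if $\mu$ lies in some $F_p$ but not in one block,}\\
d&\text{otherwise.}
\end{cases}
\]
In these cases $|\mu|$ is at most $d-3c$, $d-c$, and $d$, respectively. By \eqref{eq:rado}, the minor indexed by $\lambda$ does not vanish identically on the fiber.

Finally, fix $s\in S$. The six spaces $L_t$ from the triangles over $s$ span a space of dimension $4c$. Since $d\geq10c$, we can enlarge them to $3c$-dimensional spaces $N_t$ whose sum has dimension $10c$. Taking the vectors in the block of $t$ to be a basis of $N_t^\perp$ gives a point of the fiber at which these blocks are independent and (ii) holds for $s$.
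\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hidden}]
By the three lemmas, $\Omega\to C$ is smooth and surjective. The composition $\Omega\subset Z(\sQ)\to M(\sQ)\to\cR(\sQ)$ is smooth by Lemma~\ref{lem:incidence}.
\end{proof}

\begin{example}\label{ex:prism}
Let $S$ consist of one triple, and let $c=1$ and $d\geq10$. The points of $S^\sharp$ are the $9$ edges of a triangular prism, and its triples correspond to the $6$ vertices. So $\sQ$ has $6(d-3)$ elements and $9$ cyclic hyperplanes. Work over $\C$. The realizations in which these hyperplanes are independent form an irreducible open set of the expected codimension $9(d-5)$. On this set the hyperplanes depend on $9(d-1)$ parameters.

On $\Omega$ the equations of the hyperplanes span only four dimensions. The three hyperplanes indexed by $s$ depend on $2(d-2)+3$ parameters, and each triangle contributes $d$ more. However, each of the $6(d-3)$ vectors $v_e$ gains one degree of freedom. So $\cR(\sQ)$ has another irreducible component, whose dimension exceeds the expected one by
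\[
(4d-1)+6(d-3)-9(d-1)=d-10.
\]
\end{example}

\section{Representations of rings}\label{sec:rings}

Let $\Lambda$ be a finitely presented associative ring with identity. Its \emph{representation scheme} $\Rep_c(\Lambda)$ has as its $A$-points the ring homomorphisms $\Lambda\to\Mat_{c\times c}(A)$. We deduce both universality theorems from the following statement.

\begin{theorem}\label{thm:rings}
For every finitely presented ring $\Lambda$ there is a connected, paving, transversal matroid $\sQ$, with each element on exactly three cyclic hyperplanes, such that every $\sQ^{(c)}$ is transversal and
\[
\Rep_c(\Lambda)\preceq\cR(\sQ^{(c)})\qquad\text{for all }c\geq1.
\]
\end{theorem}

\subsection{From rings to triple systems}
A \emph{unit presentation} $\Sigma$ consists of finitely many generators and finitely many relations of the form $xy=z$ or $x+y=z$, where the generators $x,y,z$ need not be distinct. Let $X_c(\Sigma)$ be the scheme of solutions in \emph{invertible} $c\times c$ matrices. The next lemma uses the familiar device of translating by generic parameters, as in \cite{Lafforgue}.

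\begin{lemma}\label{lem:units}
For every finitely presented ring $\Lambda$ there is a unit presentation $\Sigma$ such that $\Rep_c(\Lambda)\preceq X_c(\Sigma)$ for all $c$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_k$ generate $\Lambda$, and substitute $y_i=a_i-b_i$. Each relation becomes an equality between two sums of monomials in the $a_i$ and $b_i$. Here repeated monomials, the monomial $1$, and empty sums are allowed. Add a new variable $t$ to the beginning of both sums.

As generators of $\Sigma$ take the $a_i$, the $b_i$, and $t$, and also a generator $\iota$ with the relation $\iota\cdot\iota=\iota$, which forces $\iota=1$. Add a generator, with its defining relation, for each partial product in a monomial and for each partial sum. Express the equality of two complete sums $s,s'$ by $\iota\cdot s=s'$.

Then $X_c(\Sigma)$ is the open subscheme of $\Rep_c(\Lambda)\times\Mat_{c\times c}^{k+1}$, with coordinates $b_1,\dots,b_k,t$ on the second factor, where the $a_i$, the $b_i$, $t$, and the partial sums are invertible. It surjects onto $\Rep_c(\Lambda)$: over $\F$, choose first the $b_i$ and then $t$ to be general scalar matrices.
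\end{proof}

\begin{lemma}\label{lem:staudt}
For every unit presentation $\Sigma$ with at least one generator there is a triple system $S$, with point set $P_0$, such that $X_c(\Sigma)\preceq C(S,c,d)$ for all $c\geq1$ and $d\geq c|P_0|$.
\end{lemma}

\begin{proof}
We construct a simple graph in which some oriented edges are labeled by generators and some $3$-cycles are marked. There is a vertex $o$, which is joined to all other vertices. The rest of the graph is built as follows, with new vertices for each generator, relation, and auxiliary edge.
\begin{itemize}
\item For each generator $x$, take a \emph{reference edge} labeled $x$.
\item For each relation $xy=z$, take vertices $u,v,w$ and edges $uv,vw,uw$ labeled $x,y,z$. Mark the cycle $uvw$.
\item For each relation $x+y=z$, take vertices $u,v,w,r$, edges $uv,uw,ur$ labeled $x,y,z$, and edges $vr,wr$. Mark the cycles $ovr$ and $owr$.
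\item For each labeled edge belonging to a relation, take an auxiliary oriented edge. Link it to the labeled edge and to the reference edge with the same label.
\end{itemize}
Here, to \emph{link} disjoint oriented edges $uv$ and $u'v'$ means to add the edges $uu',vv',u'v$ and to mark the cycles $ouu'$, $ovv'$, $u'uv$, and $u'vv'$. Because of the auxiliary edges, no edge is added twice.

The points of $S$ are the vertices, the edges, and two further points $b,b'$ for each additive relation. The triples are $\{u,v,uv\}$ for each edge, $\{uv,vw,uw\}$ for each marked cycle, and
\begin{equation}\label{eq:addition}
\{b,uv,w\},\quad\{b,uw,v\},\quad\{b',b,vr\},\quad\{b',uw,r\},\quad\{b',wr,ur\}
\end{equation}
for each additive relation.

Let $C^\circ\subset C(S,c,d)$ be the open subscheme on which the matrices indexed by the vertices are jointly independent, and consider a point of $C^\circ$ over a commutative ring. Set $k_o=h_o$. For each other vertex $u$, there is a unique $k_u\in\GL_c\cdot h_u$ with $\row{h_{ou}}=\row{k_o-k_u}$. For each oriented edge $uv$, there is then a unique $g_{uv}\in\GL_c$ with
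\[
\row{h_{uv}}=\row{k_u-g_{uv}k_v}.
\]
We have $g_{ou}=1$ and $g_{vu}=g_{uv}^{-1}$. The triple of a marked cycle $uvw$ imposes exactly the equation $g_{uv}g_{vw}=g_{uw}$. So a link imposes exactly
\[
g_{uu'}=g_{vv'}=1,\qquad g_{uv}=g_{u'v}=g_{u'v'}.
\]
In particular, all edges labeled $x$ carry the same matrix, which we also call $x$, and the multiplicative relations of $\Sigma$ hold. For an additive relation we have $g_{vr}=g_{wr}=1$. The first four triples in \eqref{eq:addition} say exactly that
\[
\row{h_b}=\row{k_u-xk_v-yk_w},\qquad\row{h_{b'}}=\row{k_u-yk_w-xk_r},
\]
and the fifth says that $x+y=z$.

Conversely, a point of $X_c(\Sigma)$ and independent matrices $k_u$ determine all the row spans $\row{h_p}$ by these formulas, and the triple conditions hold. Each row span is given by a combination of some of the $k_u$ with invertible coefficients, and distinct points of $S$ use distinct sets of vertices. Hence the $h_p$ are pairwise independent. We conclude that
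\[
C^\circ\cong X_c(\Sigma)\times K\times\GL_c^{P_0\setminus\{o\}},
\]
where $K$ is the scheme of independent tuples $(k_u)$. Since $d\geq c|P_0|$, the scheme $K$ is smooth and surjective over $\Spec(\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
Choose $\Sigma$ and $S$ as in Lemmas~\ref{lem:units} and~\ref{lem:staudt}. Let $P$ be the point set of $S^\sharp$, let $d=|P|+1$, and set $\sQ=\sQ(S^\sharp,1,d)$. By Proposition~\ref{prop:matroid}, this matroid has the stated combinatorial properties and $\sQ^{(c)}\cong\sQ(S^\sharp,c,cd)$. The two lemmas and Theorem~\ref{thm:hidden} give
\[
\Rep_c(\Lambda)\preceq X_c(\Sigma)\preceq C(S,c,cd)\preceq\cR(\sQ^{(c)}).\qedhere
\]
\end{proof}

\noindent Theorem~\ref{thm:transversal} is the case $c=1$, since $X=\Rep_1(\Lambda)$ when $\Lambda$ is the coordinate ring of $X$.

\subsection{A universal ring}
Let $\Lambda_{\mathrm{u}}$ be the ring generated by $D,x,\varepsilon,\varphi,\sigma^{\pm1},\pi^{\pm1}$, subject to the following relations. The element $D$ commutes with $x$, $\varepsilon$, $\varphi$, $\sigma D\sigma^{-1}$, and $\pi D\pi^{-1}$. Furthermore, with $x'=\sigma x\sigma^{-1}$ and $x''=\sigma^2x\sigma^{-2}$,
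\begin{equation}\label{eq:universal}
\varepsilon^2=\varepsilon,\quad\varphi^2=\varphi,\quad\pi x=x\pi,\quad\varepsilon(x+x'-x'')=0,\quad\varphi(xx'-x'')=0.
\end{equation}
The eigenvalues of $x$ will serve as variables, and $\varepsilon,\varphi,\pi$ will select the equations that they satisfy.

\begin{proposition}\label{prop:universal}
For every affine scheme $X$ of finite type over $\Z$, we have $X\preceq\Rep_c(\Lambda_{\mathrm{u}})$ for all sufficiently large $c$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the scheme of diagonal $c\times c$ matrices $\delta$ with $\delta_i-\delta_j$ invertible for $i\neq j$. The conjugation morphism $\GL_c\times\Delta\to\Mat_{c\times c}$ is smooth. Indeed, both sides are smooth over $\Z$, and the differential is surjective because every matrix is the sum of a diagonal matrix and a commutator with $\delta$. Let $R\subset\Rep_c(\Lambda_{\mathrm{u}})$ be the subscheme where $D\in\Delta$. By base change, $\GL_c\times R\to\Rep_c(\Lambda_{\mathrm{u}})$ is smooth. So $R\preceq\Rep_c(\Lambda_{\mathrm{u}})$.

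At a point of $R$ over a local ring, every matrix commuting with $D$ is diagonal. In particular, $\varepsilon$ and $\varphi$ are diagonal with entries $0$ and $1$. Since $D'=\sigma D\sigma^{-1}$ is diagonal, we have $\sigma_{ij}(D_j-D'_i)=0$. Each row of $\sigma$ has a unit entry $\sigma_{ij}$, which forces $D'_i=D_j$ and makes the other entries in that row zero. So $\sigma$ is a monomial matrix, and likewise so is $\pi$. Therefore, prescribing $\varepsilon$, $\varphi$, and the permutations underlying $\sigma$ and $\pi$ defines an open and closed subscheme of $R$.

By Lemma~\ref{lem:units}, we have $X\preceq X_1(\Sigma)$ for a unit presentation $\Sigma$, say with $k$ generators and $\ell$ relations. Let $c\geq3\ell+k$. Label the positions $3j-2,3j-1,3j$ by the three generators in the $j$-th relation, in order. Label the remaining positions in $[c]$ by generators so that each generator is used. Now make the following choices.
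\begin{itemize}
\item The nonzero entries of $\sigma$ are in positions $(i,i+1)$, with indices modulo $c$.
\item The cycles of the permutation underlying $\pi$ are the sets of equally labeled positions.
\item The entries of $\varepsilon$ equal to $1$ are in the positions $3j-2$ for which the $j$-th relation is additive. Those of $\varphi$ are in the positions $3j-2$ for which it is multiplicative.
\end{itemize}
Then $x'_i=x_{i+1}$ and $x''_i=x_{i+2}$. So \eqref{eq:universal} says that the diagonal entry $x_i$ depends only on the label of $i$, and that the relations of $\Sigma$ hold. Requiring in addition that $x$ be invertible, we obtain an open subscheme of $R$ isomorphic to $X_1(\Sigma)\times\Delta\times\G_m^{2c}$. Hence $X_1(\Sigma)\preceq R$.
\end{proof}

\noindent Theorem~\ref{thm:single} follows from Proposition~\ref{prop:universal} and Theorem~\ref{thm:rings} applied to $\Lambda_{\mathrm{u}}$.

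\section{Paving matroids with few hyperplanes}\label{sec:few}

Let $\sQ$ be a paving matroid of rank $d\geq2$ with cyclic hyperplanes $(F_p)_{p\in P}$, and let $(h,v)$ be an $\F$-point of $Z(\sQ)$. A linear relation among the differentials of the equations \eqref{eq:incidence} is a collection of scalars $w_{pe}$, equal to zero unless $e\in F_p$, such that
\begin{equation}\label{eq:stress}
\sum_{p}w_{pe}h_p=0\ \text{ for all }e\in E,\qquad\sum_{e}w_{pe}v_e=0\ \text{ for all }p\in P.
\end{equation}
Borrowing a term from rigidity theory, we call such a collection a \emph{stress}. By Lemma~\ref{lem:incidence}, the dimension of the tangent space to $M(\sQ)_\F$ at $v$ differs from the dimension of the space of stresses by a constant depending only on $\sQ$. If there is no nonzero stress at any geometric point, then $\Gr(\sQ)$ is smooth over $\Z$ by the Jacobian criterion.

\begin{proposition}\label{prop:stress}
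If a nonzero stress exists, then there is a collection of at least six cyclic hyperplanes, each of which has at least $d$ elements lying on three or more members of the collection.
\end{proposition}

\begin{proof}
Let $w$ be a nonzero stress. Set $E_p=\{e:w_{pe}\neq0\}$ and $K=\{p:E_p\neq\emptyset\}$, and let $\mathsf{N}$ be the matroid of the vectors $(h_p)_{p\in K}$. It is simple because the hyperplanes are distinct, and it has no coloops by \eqref{eq:stress}.

Fix $p\in K$. The set $E_p$ is dependent in $\sQ$, so it has at least $d$ elements and spans $F_p$. For $e\in E_p$, the set $\{q:w_{qe}\neq0\}$ is dependent in $\mathsf{N}$, and so it has at least three elements. It remains to show that $|K|\geq6$.

Let $G_e$ be the closure of $\{q:w_{qe}\neq0\}$ in $\mathsf{N}$. For every $q\in G_e$ we have $h_qv_e=0$. Because $E_p$ spans $F_p$, it follows that $\bigcap_{e\in E_p}G_e=\{p\}$. So every element of $K$ lies in two distinct proper dependent flats of $\mathsf{N}$.

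Suppose $|K|\leq5$. A proper flat of a matroid without coloops omits at least two elements. Hence $|K|=5$, and each element lies on two three-point lines. But two such lines through a point cover $K$, and a third would share two points with one of them. This is a contradiction.
\end{proof}

Let $\sQ_6$ be the rank $6$ matroid on the disjoint union of four $3$-element sets $B_1,\dots,B_4$ whose nonbases are the six sets $F_{ij}=B_i\cup B_j$. It is a relative of the V\'amos matroid. We have $\sQ_6=\sQ(T,1,6)$, where the points of $T$ are the edges of $K_4$ and the triples correspond to its vertices. So $\sQ_6$ is connected, paving, and transversal.

\begin{proposition}\label{prop:six}
The realization space of $\sQ_6$ is singular over every field.
\end{proposition}

\begin{proof}
We may work over $\F$. Fix a nonzero $v_0\in\F^6$. Let $V$ be the irreducible variety of matrices $v$ in which, for each $i$, the columns indexed by $B_i$ form a basis of a subspace $U_i$ containing $v_0$. On $V$ we have $\dim(U_i+U_j)\leq5$, so the realizations of $\sQ_6$ form an open subset $V^\circ\subset V$.

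We first find a point of $V^\circ$ with a nonzero stress. Write $\F^6=\F v_0\oplus\F^2\oplus\F^3$. Choose pairwise independent $y_1,\dots,y_4\in\F^2$. Choose a basis $x_1,x_2,x_3$ of $\F^3$, and let $x_4=-x_1-x_2-x_3$. Let $U_i$ be spanned by $v_0,y_i,x_i$. A sum of one, two, or at least three of these spaces has dimension $3$, $5$, or $6$, respectively. By \eqref{eq:rado}, general bases $(v_e)_{e\in B_i}$ of the spaces $U_i$ realize $\sQ_6$.

The hyperplane $F_{ij}$ is defined by $h_{ij}=\det(x_i,x_j,\cdot\,)$, composed with the projection to $\F^3$. These functionals satisfy $h_{ji}=-h_{ij}$ and $\sum_{j\neq i}h_{ij}=0$. For each $i$, write $v_0=\sum_{e\in B_i}r_ev_e$. For $i<j$, set $w_{ij,e}=r_e$ if $e\in B_i$, and $w_{ij,e}=-r_e$ if $e\in B_j$. For $e\in B_i$, the first sum in \eqref{eq:stress} is $r_e\sum_{j\neq i}h_{ij}=0$. The second sum is $v_0-v_0=0$. So $w$ is a nonzero stress.

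At a general point of $V^\circ$, the images of the three spaces $U_j$, for $j\neq i$, are general planes in $\F^6/U_i\cong\F^3$. So the three functionals $h_{ij}$ are independent for each $i$, and every stress is zero. Thus the dimension of the tangent space of $M(\sQ_6)_\F$ is not constant on the irreducible variety $V^\circ$. It would be locally constant if $M(\sQ_6)_\F$ were smooth.
\end{proof}

\noindent Theorem~\ref{thm:six} follows from Propositions~\ref{prop:stress} and~\ref{prop:six}.

\section{Concluding remarks}

We made no attempt to minimize the matroid in Theorem~\ref{thm:single}. The theorem does show that the following question has a finite answer.

\begin{question}
What is the least $N$ such that the realization spaces of matroids with at most $N$ cyclic flats satisfy Murphy's law?
\end{question}

The cyclic hyperplanes in Theorem~\ref{thm:transversal} have many more elements than the rank, and Example~\ref{ex:prism} shows how this creates components of excess dimension. In contrast, the hyperplanes $F_{ij}$ of $\sQ_6$ are circuits. It would be interesting to know which singularities occur for sparse paving transversal matroids.

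Finally, the rank of our matroids grows with the singularity. So our constructions do not describe the singularity types that occur for a fixed rank and ground set, a problem raised in \cite[\S8]{CL}.

\end{document}
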